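\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Ehlich--Wojtas bound for skew-symmetric matrices]{The Ehlich--Wojtas bound is asymptotically sharp \\ for skew-symmetric $\{\pm 1\}$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We construct skew-symmetric $\{\pm1\}$-matrices of infinitely many orders $n \equiv 2 \pmod 4$ whose determinants are $1-O(n^{-1/10})$ times the Ehlich--Wojtas bound.
	The same matrices show that the bound of Armario and Frau for the determinant of the Seidel matrix of a tournament is asymptotically sharp.
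\end{abstract}

\maketitle

\section{Introduction}

We write $I_n$ and $J_n$ for the identity matrix and the all-ones matrix of order $n$, dropping the subscript where no confusion can arise.
The symbols $O$ and $\one$ stand for a zero matrix and an all-ones column vector.

A \textbf{skew-symmetric Seidel matrix} is a matrix $S=-S^\top$ whose off-diagonal entries are $\pm1$.
Such matrices correspond to tournaments.
Following Greaves and Suda~\cite{GS}, we also call the $\{\pm1\}$-matrix $S+I$ \textbf{skew-symmetric}.
We are interested in how large $\det S$ and $\det(S+I)$ can be when the order $n$ of $S$ is even.

Hadamard's inequality gives $\det S \leqslant (n-1)^{n/2}$ and $\det(S+I)\leqslant n^{n/2}$.
Equality holds precisely when $S$ is a \textbf{conference matrix}, that is, $SS^\top=(n-1)I$.
By Paley's construction this happens for infinitely many $n \equiv 0 \pmod 4$.

Now suppose that $n\equiv 2 \pmod 4$ and $n>2$.
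The bound of Ehlich~\cite{Ehlich} and Wojtas~\cite{Wojtas}, which is valid for every $\{\pm1\}$-matrix of order $n$, gives
\begin{equation}\label{ineq:EW}
	\det(S+I) \leqslant 2(n-1)(n-2)^{(n-2)/2}.
\end{equation}
Armario and Frau~\cite{AF13,AF16} proved the companion bound
\begin{equation}\label{ineq:AF}
	\det S \leqslant (2n-3)(n-3)^{(n-2)/2}.
\end{equation}
A $\{\pm1\}$-matrix that attains the Ehlich--Wojtas bound is called an \textbf{EW matrix}.
Infinite families of EW matrices are known~\cite{KKS}, as are further families that come close to the bound (see \cite[Section 5.2]{EKLO}).

Much less is known in the skew-symmetric case.
A skew-symmetric EW matrix of order $n$ can exist only if $2n-3$ is a square~\cite{AF16}, and Greaves and Suda~\cite{GS} characterised these matrices by the spectrum of an associated tournament.
As far as we know, examples have been found only for $n = 6, 14, 26, 42$, and $62$ (see \cite{AHS,GSsnf}).
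(The families called skew EW in \cite{NP} are skew in a different sense.)

For large $n$, the lower bounds that we have found in the literature start from a conference matrix of order $n+2$; see Cameron's bound quoted in \cite{AAFG}, and \cite[Theorem 5.5]{KMPRS}.
Deleting two rows and the corresponding columns from such a matrix gives $\det S=(n+1)^{(n-2)/2}$, which falls short of \eqref{ineq:AF} by a factor of order $n$.
One can instead add two rows and columns to a conference matrix of order $n-2$, but a Schur complement shows that this never gives more than $1/2+o(1)$ times the bound.
Thus it was not known whether \eqref{ineq:EW} and \eqref{ineq:AF} could be lowered by a constant factor for all large $n$.
We prove that they cannot.

An \textbf{amicable pair} of order $h$ consists of a skew-symmetric conference matrix $C$ and a symmetric Hadamard matrix $H$, both of order $h$, such that $CH=-HC$.
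Amicable pairs exist when $h$ is a power of $2$, and when $h-1 \equiv 3 \pmod 4$ is a prime power.
Our main result is the following.

\begin{theorem}\label{thm:main}
	There is an absolute constant $c$ with the following property.
	Let $h\geqslant 2$ be the order of an amicable pair, let $q \equiv 3 \pmod 4$ be a prime power, and put
	\[
		n = 32h^2q^2+2(4h-1)^2, \qquad \eta = \frac{q}{h^2}+\frac{h}{q}.
	\]
	Then there exists a skew-symmetric Seidel matrix $S$ of order $n$ such that
	\begin{align*}
		\det(S+I) &\geqslant (1-c\eta)\cdot 2(n-1)(n-2)^{(n-2)/2}, \\
		\det S &\geqslant (1-c\eta)\cdot(2n-3)(n-3)^{(n-2)/2}.
	\end{align*}
\end{theorem}

\begin{corollary}\label{cor:main}
	Let $S$ range over the skew-symmetric Seidel matrices of order $n$.
	\begin{enumerate}[(i)]
		\item For infinitely many $n\equiv 2 \pmod 4$, some $S$ attains both \eqref{ineq:EW} and \eqref{ineq:AF} up to a factor $1-O(n^{-1/10})$.
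		In particular,
		\[
			\limsup_{n \equiv 2 \ (4)} \frac{\max_S \det(S+I)}{n^{n/2}}
			=\limsup_{n \equiv 2 \ (4)} \frac{\max_S \det S}{(n-1)^{n/2}} = \frac{2}{e}.
		\]
		\item For large $x$, at least a constant times $\sqrt x/\log x$ orders $n \leqslant x$ with $n \equiv 2 \pmod 4$ admit an $S$ that attains both bounds up to a factor $1-O(n^{-1/15})$.
	\end{enumerate}
\end{corollary}

So in these orders skew-symmetry costs asymptotically nothing in Hadamard's maximal determinant problem.
Moreover one matrix is nearly optimal for both $\det S$ and $\det(S+I)$, which is in line with Cameron's conjecture that the two determinants have the same maximisers (see \cite{AAFG,AF16}).

We do not obtain equality in \eqref{ineq:EW}, and the existence of infinitely many skew-symmetric EW matrices remains open.
In fact equality is impossible in the orders used for Corollary~\ref{cor:main}; see Remark~\ref{rem:square}.
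These orders form a set of density zero.

The idea of the proof is as follows.
The Gram matrix of an EW matrix has two eigenvalues $2n-2$, and its other eigenvalues equal $n-2$.
We imitate this spectrum with an array of blocks indexed by the plane $\F_q^2$.
Each line through the origin, other than the two axes, is assigned a Hadamard matrix.
A nontrivial character of the plane sees only one line, whereas the trivial character sees the sum over all lines.
By altering the Hadamard matrices on a bounded number of lines, we make this sum produce the two large eigenvalues.

Prescribing signs line by line is the idea behind Dillon's partial spread difference sets~\cite{Dillon}, and parallel classes of lines are used similarly in Mathon's conference matrices~\cite{Mathon}.
Our diagonal blocks are modelled on Williamson's product of skew-symmetric Hadamard matrices~\cite{Williamson}.

Section~\ref{sec:tools} collects the tools that we need.
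In Section~\ref{sec:coefficients} we construct the coefficient matrices for the array, and in Section~\ref{sec:proof} we assemble the array and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Basic tools for Hadamard matrices}
\label{sec:tools}

The \textbf{support} of a matrix is the set of positions of its nonzero entries.
We fix the notation
\[
	K=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
	U=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
	V=\begin{pmatrix}1&-1\\-1&-1\end{pmatrix}.
\]
These three matrices anticommute in pairs, and $U^2=V^2=2I$.

\subsection{Amicable pairs}

The pair $(K,U)$ is amicable.
Further pairs come from the following result of Wallis~\cite{Wallis} (see also \cite[Section 2.1]{DKKOS}).

\begin{proposition}\label{pro:amicable}
	There is an amicable pair of order $r+1$ for every prime power $r \equiv 3 \pmod 4$.
	If $(C_1,H_1)$ and $(C_2,H_2)$ are amicable pairs, then so is
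	\[
		(C_1\otimes H_2+I\otimes C_2,\ H_1\otimes H_2).
	\]
\end{proposition}

\subsection{Sparse modifications}

Let $H$ be a symmetric Hadamard matrix of order $h$.
The entry of $H\otimes H$ in row $(a,b)$ and column $(i,j)$ is $H_{ai}H_{bj}$.
Define $P_1(H)$ by keeping the entries with $i=b$ and replacing the others by $0$.
Define $P_2(H)$ in the same way, keeping the entries with $j=a$.
Each of these matrices has $h^3$ nonzero entries, and $P_2(H)=P_1(H)^\top$.

Part (ii) of the next lemma is an operation of the kind studied by Craigen~\cite{Craigen} and Orrick~\cite{Orrick}.

\begin{lemma}\label{lem:closed}
	Let $P$ be $P_1(H)$ or $P_2(H)$, and let $D(H)$ be the diagonal matrix with entry $H_{ab}$ at the index $(a,b)$.
	Then
	\begin{enumerate}[(i)]
		\item $D(H)PD(H)$ is a $\{0,1\}$-matrix;
		\item if $W$ and $W'$ are Hadamard matrices of the same order, then
		\[
			W\otimes H\otimes H+(W'-W)\otimes P
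		\]
		is a Hadamard matrix.
	\end{enumerate}
\end{lemma}
\begin{proof}
	If $i=b$ or $j=a$ then $H_{ai}H_{bj}=H_{ab}H_{ij}$, which gives (i).

	For (ii) take $P=P_1(H)$, the other case being symmetric.
	The inner product of row $(a,b)$ of $H\otimes H$ with row $(a',b')$ of $P$ is $H_{ab'}H_{a'b'}\sum_j H_{bj}H_{b'j}$.
	It vanishes unless $b=b'$, and so $(H\otimes H)P^\top=PP^\top$.
	Hence $P'=H\otimes H-P$ satisfies $P'P^\top=O$ and $PP^\top+P'P'^\top=h^2I$.
	The matrix in (ii) is the $\{\pm1\}$-matrix $W\otimes P'+W'\otimes P$, and these two identities show that its rows are orthogonal.
\end{proof}

We also need to write certain very sparse matrices as sums of Hadamard matrices.

\begin{lemma}\label{lem:four}
	Let $\mathbf u,\mathbf v\in\{0,\pm1\}^{32}$ each have exactly two nonzero entries.
	Then $2\mathbf u\mathbf v^\top$ is a sum of four Hadamard matrices of order $32$.
\end{lemma}
\begin{proof}
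	After signed permutations of the rows and of the columns, it suffices to represent $-2\mathbf z\mathbf z^\top$, where $\mathbf z=(1,-1,0,\dots,0)^\top$.
	Let $W=U^{\otimes5}$ and let $\sigma=I-\mathbf z\mathbf z^\top$, which is a permutation matrix.
	Since $\mathbf z^\top W\mathbf z=-2$, we have
	\[
		-2\mathbf z\mathbf z^\top=(I-\sigma)W(I-\sigma)=W-\sigma W-W\sigma+\sigma W\sigma. \qedhere
	\]
\end{proof}

\subsection{Spectral tools}

We write $\|M\|$ for the operator norm and $\|M\|_F$ for the Frobenius norm of a matrix $M$.
We will repeatedly use that $\|MN\|_F$ and $\|NM\|_F$ are at most $\|M\|\,\|N\|_F$, and that $\|M\|_F^2\leqslant k\|M\|^2$ if $M$ has order $k$.

\begin{lemma}\label{lem:det}
	Let $G=I+\Pi+\Delta$ be a real symmetric matrix of order $n$ and trace $n$, where $\Pi$ is an orthogonal projection of rank $2$ and $\|\Delta\|_F\leqslant 1/2$.
	Then
	\[
		\left|\log\det G-\log(4/e^2)\right|\leqslant \tfrac12|\tr(\Pi\Delta)|+\|\Delta\|_F^2.
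	\]
\end{lemma}
\begin{proof}
	Put $\Theta=(I+\Pi)^{-1/2}\Delta(I+\Pi)^{-1/2}$.
	Then $\det G=4\det(I+\Theta)$ and $\|\Theta\|_F\leqslant\|\Delta\|_F$.
	Since $\tr\Delta=-2$ and $(I+\Pi)^{-1}=I-\Pi/2$, we have $\tr\Theta=-2-\tr(\Pi\Delta)/2$.
	Now sum the inequality $|\log(1+\theta)-\theta|\leqslant\theta^2$, valid for $|\theta|\leqslant1/2$, over the eigenvalues of $\Theta$.
\end{proof}

\section{The coefficient matrices}
\label{sec:coefficients}

In this section we fix an amicable pair of order $h \geqslant 2$, with Hadamard matrix $H$, and we put
\[
	m=4h,\qquad d=2m^2=32h^2,\qquad f=2(m-1)^2.
\]
Our starting point is a system of six matrices of order $8$.
Note that three of them have rank $2$.

\begin{lemma}\label{lem:eight}
	There exist symmetric $\{\pm1\}$-matrices $A$, $B_1$, $B_2$, $E$, $F$ and a skew-symmetric Seidel matrix $B_0$, all of order $8$, such that
	\begin{enumerate}[(i)]
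		\item $A^2=8I$, and $A$ commutes with $B_1$, $B_2$ and anticommutes with $B_0$, $F$;
		\item $E^2=8I$, and $E$ commutes with $B_2$ and anticommutes with $B_1$, $F$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $\mathbf w=(1,-1,1,-1)^\top$ and define
	\[
		M=J_4-2I_4,\qquad M_1=I_2\otimes J_2,\qquad M_2=(J_2-I_2)\otimes(2I_2-J_2),
	\]
	\[
		K_1=\begin{pmatrix}0&1&1&1\\-1&0&0&0\\-1&0&0&0\\-1&0&0&0\end{pmatrix},\qquad
		K_2=\begin{pmatrix}0&0&0&0\\0&0&1&-1\\0&-1&0&1\\0&1&-1&0\end{pmatrix}.
	\]
	The symmetric matrices $M$, $M_1$, $M_2$ act on $\one$ as the scalars $2$, $2$, $0$ and on $\mathbf w$ as the scalars $-2$, $0$, $2$.
	We also have $M^2=M_1^2+M_2^2=4I$ and $M_1M_2=O$, together with $MK_1=-K_1M$ and $MK_2=K_2M$.
	Put
	\begin{align*}
		A&=V\otimes M, & B_1&=V\otimes\mathbf w\mathbf w^\top, & E&=V\otimes M_1+U\otimes M_2,\\
		F&=U\otimes J_4, & B_2&=V\otimes J_4, & B_0&=K\otimes I_4+V\otimes K_1+U\otimes K_2.
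	\end{align*}
	The supports of $M_1$, $M_2$ partition the sixteen positions, and so do the supports of $I_4$, $K_1$, $K_2$.
	Hence the entries are as required.
	The relations follow term by term from the identities above, because $K$, $U$, and $V$ anticommute.
\end{proof}

By Proposition~\ref{pro:amicable} there is an amicable pair $(C',H')$ of order $4h^2$ of the form
\[
	C'=K\otimes U\otimes H\otimes H+I_2\otimes C'',\qquad H'=U\otimes U\otimes H\otimes H.
\]
Define the following matrices of order $d$:
\[
	T=A\otimes H',\qquad C=E\otimes C',\qquad X=F\otimes C',\qquad G_i=B_i\otimes I \quad (i=0,1,2).
\]
The matrices $T$, $G_1$, $G_2$ are symmetric, and $C$, $X$, $G_0$ change sign under transposition.

Call a position \textbf{near} if it belongs to the support of $J_8\otimes I$, and \textbf{far} otherwise.
The matrices $C$ and $X$ have entries $\pm1$ in the far positions and vanish elsewhere.
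The matrices $G_1$ and $G_2$ have entries $\pm1$ in the near positions and vanish elsewhere.
The same is true of $G_0$, except that its diagonal is zero.
The next statement is immediate from Lemma~\ref{lem:eight}.

\begin{corollary}\label{cor:relations}
	We have $\|G_i\|\leqslant 8$ and $\|X\|\leqslant16h$.
	Moreover
	\begin{enumerate}[(i)]
		\item $T$ is a Hadamard matrix that commutes with $G_1$, $G_2$, $X$ and anticommutes with $G_0$;
		\item $C^2=-(d-8)I$, and $C$ commutes with $G_2$ and anticommutes with $G_1$, $X$.
	\end{enumerate}
\end{corollary}

Next we find the matrix that is responsible for the two large eigenvalues.

\begin{lemma}\label{lem:Y}
	There exist a matrix $Y=-Y^\top$ of order $d$ and a $d\times f$ $\{\pm1\}$-matrix $Z$ such that
	\begin{enumerate}[(i)]
		\item $X+Y$ has entries $\pm1$ in the far positions and vanishes elsewhere;
		\item $YZ=O$, $Z^\top Z=dI$, and $YY^\top+ZZ^\top=d(I+\Pi_0)$ for some orthogonal projection $\Pi_0$ of rank $2$;
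		\item $Y=\sum_{k=1}^{64}\big(T^{(k)}-T^{(k)\top}\big)$, where each $T^{(k)}$ is a Hadamard matrix that satisfies $\|T^{(k)}-T\|_F^2\leqslant 2^{12}h^3$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Our matrices act on a tensor product with factors of dimensions $2,4,2,2,h,h$.
	For this proof we interchange the first and third factors.
	Then $T=W\otimes H\otimes H$ for a symmetric Hadamard matrix $W$ of order $32$, and the upper right block of $X$ of order $m^2$ is
	\[
		J_4\otimes(U\otimes U)\otimes(H\otimes H).
	\]
	Define
	\[
		\Gamma_1=\begin{pmatrix}1&1&0&0\\0&0&1&1\\0&0&0&0\\0&0&0&0\end{pmatrix},\qquad
		\Gamma_2=\begin{pmatrix}0&0&0&0\\0&0&0&0\\1&0&1&0\\0&1&0&1\end{pmatrix},
	\]
	\[
		N=\sum_{i=1}^2\Gamma_i\otimes P_i(U)\otimes P_i(H),\qquad
		Y=-2\begin{pmatrix}O&N\\-N^\top&O\end{pmatrix}.
	\]
	Since $\Gamma_1$ and $\Gamma_2$ have disjoint supports, $Y$ agrees with $-2X$ on the support of $Y$.
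	This proves (i).

	For (ii), conjugate $N$ by the diagonal sign matrix $I_4\otimes D(U)\otimes D(H)$.
	By Lemma~\ref{lem:closed} the result is a $\{0,1\}$-matrix $N_0$.
	Label the columns of $\Gamma_1$ and $\Gamma_2$ by the pairs $(i_0,j_0)\in\{1,2\}^2$ in lexicographic order.
	A column of $N_0$ then has a label $((i_0,j_0),(i_1,j_1),(i_2,j_2))$.
	We regard it as the point of an $m\times m$ grid with coordinates $(i_0,i_1,i_2)$ and $(j_0,j_1,j_2)$.

	Consider the row of $N_0$ with label $(r,(a_1,b_1),(a_2,b_2))$.
	If $r\in\{1,2\}$, it is the characteristic vector of the grid line with first coordinate $(r,b_1,b_2)$.
	If $r\in\{3,4\}$, it is that of the grid line with second coordinate $(r-2,a_1,a_2)$.
	Thus each of the $2m$ grid lines occurs $m/2$ times as a row.
	With the columns ordered as points of the grid, it follows that
	\[
		4N_0^\top N_0=2m(I_m\otimes J_m+J_m\otimes I_m).
	\]
	This matrix has eigenvalues $2d$, $d$, and $0$ with multiplicities $1$, $2m-2$, and $(m-1)^2$.
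	Hence $YY^\top$ has the same eigenvalues with twice these multiplicities.

	Both kernels of $N_0$ have orthogonal bases of $\{\pm1\}$-vectors.
	To see this, choose Hadamard matrices of orders $m/2$, $m$, and $2m$, each with first row $\one^\top$.
	For the right kernel take the $(m-1)^2$ tensor products of two nonconstant rows of the matrix of order $m$.
	For the left kernel, index the rows of $N_0$ by pairs consisting of a grid line and one of its $m/2$ copies.
	Take the $m^2-2m$ tensor products of a row of the matrix of order $2m$ with a nonconstant row of the matrix of order $m/2$.
	Add to these the vector that is $1$ on one family of grid lines and $-1$ on the other.

	Undoing the sign changes, we obtain $m^2\times(m-1)^2$ $\{\pm1\}$-matrices $Z_1$ and $Z_2$ with orthogonal columns such that $N^\top Z_1=NZ_2=O$.
	The $f$ columns of
	\[
		Z=\begin{pmatrix}Z_1&Z_1\\Z_2&-Z_2\end{pmatrix}
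	\]
	form an orthogonal basis of the kernel of $Y$.
	So (ii) holds, with $\Pi_0$ the projection onto the $2d$-eigenspace of $YY^\top$.

	It remains to prove (iii).
	The matrix $P_i(U)$ consists of two $2\times2$ blocks of rank $1$, and $\Gamma_i$ has four nonzero entries.
	So $\Gamma_i\otimes P_i(U)$ consists of eight such blocks.
	By Lemma~\ref{lem:four}, there are Hadamard matrices $W_{ij}$ of order $32$ such that
	\[
		-2\begin{pmatrix}O&\Gamma_i\otimes P_i(U)\\O&O\end{pmatrix}=\sum_{j=1}^{32}W_{ij}\qquad(i=1,2).
	\]
	Let $T^{(1)},\dots,T^{(64)}$ be the matrices $T+(W_{ij}-W)\otimes P_i(H)$.
	They are Hadamard matrices by Lemma~\ref{lem:closed}, and each differs from $T$ in at most $32^2h^3$ entries.
	Their sum is
	\[
		-2\begin{pmatrix}O&N\\O&O\end{pmatrix}+64T-32\,W\otimes\big(P_1(H)+P_2(H)\big).
	\]
	The last two terms are symmetric, so subtracting the transpose leaves $Y$.
\end{proof}

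\section{Proof of the main theorem}
\label{sec:proof}

We keep the notation of Section~\ref{sec:coefficients} and Theorem~\ref{thm:main}, so that $n=dq^2+f$.
All implied constants are absolute.

Both determinants in Theorem~\ref{thm:main} are nonnegative for every skew-symmetric Seidel matrix.
By taking $c$ large, we may therefore assume that $\eta$ is smaller than any given absolute constant.
Since $\eta^3\geqslant(q/h^2)(h/q)^2=1/q$, we may in particular assume that
\begin{equation}\label{eqn:range}
	h\leqslant q\leqslant h^2 \qquad\text{and}\qquad q\geqslant131.
\end{equation}

\subsection{The construction}

Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$.
Let $Q=(\chi(x-y))_{x,y\in\F_q}$, and let $R$ be the permutation matrix of $x\mapsto-x$.
Since $\chi(-1)=-1$, we have the standard identities
\[
	Q^\top=-Q,\qquad Q\one=\mathbf 0,\qquad QQ^\top=qI-J,\qquad RQ=-QR.
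\]
Define matrices indexed by $\F_q^2$ by
\[
	\rho=I\otimes R,\qquad Q_1=Q\otimes R,\qquad Q_2=I\otimes Q.
\]
For a row index $(x_1,x_2)$ and a column index $(y_1,y_2)$, write
\[
	z_1=x_1-y_1,\qquad z_2=x_2+y_2.
\]
For $s\in\F_q$, let $L_s$ be the $\{0,1\}$-matrix whose support is given by $z_2=sz_1$.
Let $L_\infty$ be the one whose support is given by $z_1=0$.
Then $L_s^\top=L_{-s}$ and $L_\infty^\top=L_\infty$.

We attach a Hadamard matrix $T_s$ to each nonzero $s\in\F_q$.
Assign the matrices $T^{(k)}$ of Lemma~\ref{lem:Y} to $64$ distinct nonzero squares, and assign $T$ to all other nonzero squares.
For each nonzero square $s$ put $T_{-s}=-T_s^\top$.
Since $T$ is symmetric,
\begin{equation}\label{eqn:sum}
	\sum_{s\ne0}T_s=Y.
\end{equation}
Now define
\begin{align*}
	\mathcal L&=\sum_{s\in\F_q\setminus\{0\}}T_s\otimes L_s+C\otimes(L_\infty-L_0),\\
	\mathcal R&=G_1\otimes Q_1+G_2\otimes Q_2+X\otimes\rho+G_0\otimes I.
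\end{align*}
Finally, let $S'$ be any skew-symmetric Seidel matrix of order $f$, and put
\[
	S=\begin{pmatrix}\mathcal L+\mathcal R& Z\otimes\one\\ -Z^\top\otimes\one^\top&S'\end{pmatrix},
\]
where $\one$ has length $q^2$.

\begin{lemma}\label{lem:seidel}
	The matrix $S$ is a skew-symmetric Seidel matrix of order $n$.
\end{lemma}
\begin{proof}
	The transpose of $T_s\otimes L_s$ is $-T_{-s}\otimes L_{-s}$.
	Every other term of $\mathcal L+\mathcal R$ has one symmetric factor and one factor that changes sign under transposition.
	Hence $S^\top=-S$.

	Fix $x,y\in\F_q^2$.
	Let $G=\chi(x_2-y_2)G_2$ if $x_2\ne y_2$, and let $G=G_0$ otherwise.
	By \eqref{eqn:sum}, the $d\times d$ submatrix of $\mathcal L+\mathcal R$ that corresponds to $(x,y)$ is
	\[
		\begin{cases}
			T_{z_2/z_1}, & \text{if $z_1\ne0$ and $z_2\ne0$;}\\
			-C+\chi(z_1)G_1, & \text{if $z_1\ne0$ and $z_2=0$;}\\
			C+G, & \text{if $z_1=0$ and $z_2\ne0$;}\\
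			(X+Y)+G, & \text{if $z_1=z_2=0$.}
		\end{cases}
	\]
	In the last three cases the first summand fills the far positions with signs; for the last case this is Lemma~\ref{lem:Y}(i).
	The second summand fills the near positions with signs, except for the diagonal when $x=y$.
\end{proof}

\subsection{The Gram matrix}

The matrix $\mathcal R$ has much smaller norm than $\mathcal L$, and its square will be negligible.
The cross term $\mathcal L\mathcal R+\mathcal R\mathcal L$ needs more care, and Corollary~\ref{cor:relations} is designed to make almost all of it cancel.

\begin{lemma}\label{lem:gram}
	Let $\nu=dq^2$.
	Then $SS^\top=\nu(I+\Pi+\Delta)$, where $\Pi$ is an orthogonal projection of rank $2$, $\|\Delta\|_F^2=O(\eta)$, and $\tr(\Pi\Delta)=O(\eta)$.
\end{lemma}
\begin{proof}
	Fix a nontrivial additive character $\psi$ of $\F_q$.
	For $w\in\F_q^2$, let $\mathbf e_w$ be the vector with entries $\psi(w_1x_1+w_2x_2)$.
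	For $s\in\F_q$, let $\mathcal E_s$ be the span of the $\mathbf e_w$ with $w\ne0$ and $w_1=sw_2$.
	Let $\mathcal E_\infty$ be the span of those with $w\ne0$ and $w_2=0$.
	These $q+1$ spaces have dimension $q-1$, and together with $\langle\one\rangle$ they form an orthogonal decomposition of $\C^{q^2}$.

	We have $\rho\,\mathbf e_w=\mathbf e_{(w_1,-w_2)}$.
	So $\rho$ maps $\mathcal E_s$ onto $\mathcal E_{-s}$ and is the identity on $\mathcal E_\infty$.
	For $s\in\F_q$, substituting $y=(x_1-t,\,st-x_2)$ gives
	\[
		L_s\mathbf e_w=\Big(\sum_{t\in\F_q}\psi\big(t(sw_2-w_1)\big)\Big)\rho\,\mathbf e_w.
	\]
	Hence $L_s$ acts as $q\rho$ on $\mathcal E_s\oplus\langle\one\rangle$ and vanishes on the other summands.
	The same holds for $s=\infty$, since $L_\infty=I\otimes J$.

	Each $\mathbf e_w$ is an eigenvector of $Q\otimes I$ and of $I\otimes Q$.
	The matrix $Q_1=(Q\otimes I)\rho$ vanishes on $\mathcal E_0\oplus\langle\one\rangle$, and $Q_2$ vanishes on $\mathcal E_\infty\oplus\langle\one\rangle$.
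	Write $\mathcal E$ for the sum of the spaces $\mathcal E_s$ with $s\ne0,\infty$.
	Then $\C^n$ is the orthogonal sum of the $S$-invariant subspaces
	\[
		\C^d\otimes\mathcal E,\qquad \C^d\otimes\mathcal E_\infty,\qquad \C^d\otimes\mathcal E_0,\qquad (\C^d\otimes\one)\oplus\C^f.
	\]
	We estimate $SS^\top=-S^2$ on each of them.
	By Corollary~\ref{cor:relations} and \eqref{eqn:range}, we have $\|\mathcal R\|=O(\sqrt q+h)=O(h)$.

	\smallskip
	\emph{The space $\C^d\otimes\mathcal E$.}
	On $\C^d\otimes\mathcal E_s$ the matrix $\mathcal L$ acts as $qT_s\otimes\rho$.
	Since $T_{-s}T_s=-dI$, we have $\mathcal L^2=-\nu I$ on $\C^d\otimes\mathcal E$.

	Let $\Lambda$ be the operator on $\mathcal E$ that acts on $\mathcal E_s$ as $\chi(s)\rho$.
	It anticommutes with $\rho$, because $\chi(-s)=-\chi(s)$.
	It commutes with $Q\otimes I$, and hence it anticommutes with $Q_1$.
	It also anticommutes with $Q_2$, because $RQ=-QR$.
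	By Corollary~\ref{cor:relations}(i), the operator $qT\otimes\Lambda$ therefore anticommutes with all four terms of $\mathcal R$.

	Put $\mathcal D=\mathcal L-qT\otimes\Lambda$.
	This operator acts on $\C^d\otimes\mathcal E_s$ as $q(T_s-\chi(s)T)\otimes\rho$, which is zero for all but at most $128$ values of $s$.
	Lemma~\ref{lem:Y}(iii) gives $\|\mathcal D\|_F^2=O(q^3h^3)$.
	On $\C^d\otimes\mathcal E$ we have
	\[
		S^2+\nu I=\mathcal D\mathcal R+\mathcal R\mathcal D+\mathcal R^2.
	\]
	The dimension of this space is less than $\nu=32h^2q^2$, so here
	\[
		\nu^{-2}\|S^2+\nu I\|_F^2=O\left(\frac{q^3h^5+\nu h^4}{\nu^2}\right)=O\left(\frac hq\right).
	\]

	\smallskip
	\emph{The spaces $\C^d\otimes\mathcal E_\infty$ and $\C^d\otimes\mathcal E_0$.}
	On these spaces we have, respectively,
	\begin{align*}
		\mathcal L&=qC\otimes I, & \mathcal R&=G_1\otimes Q_1+X\otimes I+G_0\otimes I;\\
		\mathcal L&=-qC\otimes\rho, & \mathcal R&=G_2\otimes Q_2+X\otimes\rho+G_0\otimes I.
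	\end{align*}
	Recall that $\rho$ anticommutes with $Q_2$.
	By Corollary~\ref{cor:relations}(ii), in both cases $\mathcal L$ anticommutes with the first two terms of $\mathcal R$, and $\mathcal L^2=-(\nu-8q^2)I$.
	Hence $\|S^2+\nu I\|=O(q^2+qh+h^2)=O(q^2)$.
	Each space has dimension less than $dq$, so here
	\[
		\nu^{-2}\|S^2+\nu I\|_F^2=O\left(\frac{dq^5}{\nu^2}\right)=O\left(\frac q{h^2}\right).
	\]

	\smallskip
	\emph{The space $(\C^d\otimes\one)\oplus\C^f$.}
	Identify this space with $\C^{d+f}$ by means of the unit vector $\one/q$.
	By \eqref{eqn:sum}, the matrix $S$ acts on it as
	\[
		q\begin{pmatrix}Y&Z\\-Z^\top&O\end{pmatrix}+\begin{pmatrix}X+G_0&O\\O&S'\end{pmatrix}.
	\]
	Let $\Pi$ be the projection that acts as $\Pi_0$ on $\C^d\otimes\one$ and as zero on its orthogonal complement in $\C^n$.
	By Lemma~\ref{lem:Y}(ii), the square of the first summand is $-\nu(I+\Pi)$, so this summand has norm $O(qh)$.
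	The second summand is a $\{0,\pm1\}$-matrix of order less than $2d$, so its Frobenius norm is $O(h^2)$.
	Therefore on this space
	\begin{equation}\label{eqn:small}
		\nu^{-1}\|S^2+\nu(I+\Pi)\|_F=O\left(\frac{qh^3+h^4}{\nu}\right)=O\left(\frac hq\right).
	\end{equation}

	Adding the contributions of the four spaces gives $\|\Delta\|_F^2=O(\eta)$.
	Only the last space contributes to $\tr(\Pi\Delta)$, so \eqref{eqn:small} and the Cauchy--Schwarz inequality give $\tr(\Pi\Delta)=O(\eta)$.
\end{proof}

\subsection{The determinants}

We are now ready to prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $\tau\in\{0,1\}$ and put
	\[
		G=\frac{(S+\tau I)(S+\tau I)^\top}{n-1+\tau}=\frac{SS^\top+\tau I}{n-1+\tau}.
	\]
	By Lemma~\ref{lem:seidel} the diagonal entries of $G$ equal $1$, so $\tr G=n$.
	Since $n=\nu+f$ and $0<f<d$, both $\nu/(n-1+\tau)-1$ and $\tau/(n-1+\tau)$ are $O(q^{-2})$.
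	By Lemma~\ref{lem:gram}, we can therefore write $G=I+\Pi+\Delta'$ with
	\[
		\Delta'=(1+\alpha)\Delta+\alpha\Pi+\beta I,\qquad \alpha,\beta=O(q^{-2}).
	\]
	Here $\|\beta I\|_F^2=O(n/q^4)=O(h^2/q^2)$.
	Hence $\|\Delta'\|_F^2=O(\eta)$ and $\tr(\Pi\Delta')=O(\eta)$.

	As $\eta$ is small, Lemma~\ref{lem:det} gives $\det G=4e^{-2}(1+O(\eta))$.
	Taking square roots, we obtain
	\[
		\det(S+\tau I)=\frac2e\,(n-1+\tau)^{n/2}\big(1+O(\eta)\big).
	\]
	The right-hand sides of \eqref{ineq:AF} and \eqref{ineq:EW} are the cases $\tau=0$ and $\tau=1$ of
	\[
		(2n-3+\tau)(n-3+\tau)^{(n-2)/2}=\frac2e\,(n-1+\tau)^{n/2}\big(1+O(1/n)\big).
	\]
	Since $1/n\leqslant\eta$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
	Every order in Theorem~\ref{thm:main} is congruent to $2$ modulo $4$.

	For (i), let $q\equiv3\pmod4$ be a prime, and let $h$ be the power of $2$ with $q^{2/3}\leqslant h<2q^{2/3}$.
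	Then $\eta=O(q^{-1/3})$ and $n=O(q^{10/3})$, so $\eta=O(n^{-1/10})$.
	The upper limits now follow from \eqref{ineq:EW} and \eqref{ineq:AF}.

	For (ii), let $h=r+1$, and let $r$ and $q$ be primes congruent to $3$ modulo $4$ with
	\[
		x^{0.19}\leqslant r\leqslant x^{0.21},\qquad \frac{\sqrt x}{12h}\leqslant q\leqslant\frac{\sqrt x}{6h}.
	\]
	For large $x$ we have $n\leqslant x$, $4h\leqslant q$, and $\eta=O(x^{-0.07})=O(n^{-1/15})$.
	Since $n/2=(4hq)^2+(4h-1)^2$, the integer part of $\sqrt{n/2}$ is $4hq$.
	Thus $n$ determines $h$ and $q$.
	By the prime number theorem for arithmetic progressions, the number of pairs is at least a constant times $(\sqrt x/\log x)\sum_r1/r$, and the sum over $r$ tends to $\frac12\log(21/19)>0$.
\end{proof}

\begin{remark}\label{rem:square}
	If $4h\leqslant q$, then $2n-3=(8hq)^2+4(4h-1)^2-3$ lies strictly between $(8hq)^2$ and $(8hq+1)^2$.
	So there is no skew-symmetric EW matrix in any of the large orders used above.
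	The arithmetic condition on $2n-3$ rules out equality in \eqref{ineq:EW} for these orders, but it does not affect the asymptotic size of the largest determinant.
\end{remark}

\end{document}
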